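\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm, amsmath, amssymb, enumitem, mathtools}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\slz}{\mathrm{SL}_2(\mathbb{Z})}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\vt}[1]{\left\lvert #1 \right\rvert}
\newcommand{\nm}[1]{\lVert #1 \rVert}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\db}{\overline{\partial}}
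\newcommand{\e}{\mathrm{e}}

\title[Hyperbolic Eisenstein series of weight $2$]{Hyperbolic Eisenstein series of weight $2$ and Cauchy's integral formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Mono's theorem, conjectured by Matsusaka, which continues the weight $2$ hyperbolic Eisenstein series on $\slz$ to $s=0$ and evaluates it there. The proof needs no exponential sums, Bessel functions, or spectral theory.
\end{abstract}

\maketitle

{\small \textbf{Key words and phrases:} \textit{Hyperbolic Eisenstein series, Cycle integrals, Analytic continuation}}

\section{Introduction and statement of results}

Parson \cite{parson} constructed modular integrals by summing negative powers of $Q(\tau,1)$, with suitable signs, over a class of indefinite integral binary quadratic forms. In weight $2$ her series fails to converge absolutely, and Hecke's convergence factor leads to the hyperbolic Eisenstein series
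\begin{align*}
E_{2,Q_0}(\tau,s) \coloneqq \sum_{Q=[a,b,c] \sim Q_0} \frac{\sgn(a)\, \Im(\tau)^s}{Q(\tau,1)\vt{Q(\tau,1)}^s}, \qquad \tau \in \H, \quad \Re(s) > 0.
\end{align*}
Here $Q_0$ has positive non-square discriminant $D$. In the first version of \cite{matsu24}, Matsusaka predicted that the value at $s=0$ is described by the cycle integrals
\begin{align*}
\Cc_Q(f) \coloneqq \int_{\Gamma_Q \backslash S_Q} f(w) \frac{\vt{dw}}{\Im(w)}
\end{align*}
of the modular functions $f = j_m$, which Duke, Imamo\={g}lu, T\'{o}th had studied in \cite{dit10, dit11}.

Mono \cite{mono} confirmed this for the twisted traces
\begin{align*}
\Ec_{2,\gamma}(\tau,s) \coloneqq \sum_{Q \in \Qc(D)_{\sim}} \chi_d(Q) E_{2,Q}(\tau,s), \qquad D = \Delta(\gamma) \coloneqq \tr(\gamma)^2-4,
\end{align*}
where $\gamma$ is hyperbolic, and $\chi_d$ is the genus character \cite[p.\ 508]{gkz} attached to a positive fundamental discriminant $d$ dividing $D$. His proof starts from a Fourier expansion involving Sali\'{e} sums. It converts the resulting Bessel series into cycle integrals of Niebur Poincar\'{e} series by \cite[Proposition 4]{dit11}, and then imports the analytic continuation of those series and of the parabolic Eisenstein series. Later, Matsusaka \cite[Theorem 1.1]{matsu24} obtained the limit $s \searrow 0$ for an individual class, again with the help of Niebur Poincar\'{e} series.

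The purpose of this note is to prove Mono's theorem without any of these tools. The remaining notation is collected in Section \ref{sec:pre}.

\begin{thm}[{\cite[Theorem 1.1]{mono}}] \label{thm:main}
Suppose that $\gamma \in \slz$ is primitive and hyperbolic. Put $D = \Delta(\gamma)$ and $\tr_{d,D}(f) \coloneqq \sum_{Q \in \Qc(D)_{\sim}} \chi_d(Q)\Cc_Q(f)$. For each $\tau \in \H$, the function $s \mapsto \Ec_{2,\gamma}(\tau,s)$ continues analytically to $s=0$, with value
\begin{align*}
\Ec_{2,\gamma}(\tau,0) = \frac{-2}{\sqrt{D}} \bigg(\sum_{m \geq 0} \tr_{d,D}(j_m)\, q^m - \tr_{d,D}(1) E_2^*(\tau)\bigg).
\end{align*}
For $\tau$ above the net of geodesics $\bigcup_{Q \in \Qc(D)} S_Q$, this value equals
\begin{align*}
\frac{-2}{\sqrt{D}} \tr_{d,D}\left(\frac{j'(\tau)}{j(\cdot)-j(\tau)} - E_2^*(\tau)\right).
\end{align*}
\end{thm}

Our argument treats one class at a time. Since $\Delta(\gamma)$ is not a square, Theorem \ref{thm:main} follows from the next result upon multiplying by $\chi_d(Q_0)$ and summing over the finitely many classes.

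\begin{thm} \label{thm:class}
Let $Q_0$ be any integral binary quadratic form of positive non-square discriminant $D$. For each $\tau \in \H$, the function $s \mapsto E_{2,Q_0}(\tau,s)$ continues analytically to a disc around $0$, which depends on neither $\tau$ nor $Q_0$. We have
\begin{align} \label{eq:first}
E_{2,Q_0}(\tau,0) = \frac{-2}{\sqrt{D}} \bigg(\sum_{m \geq 0} \Cc_{Q_0}(j_m)\, q^m - \Cc_{Q_0}(1) E_2^*(\tau)\bigg),
\end{align}
where the $q$-series converges on all of $\H$. For $\tau$ above the net of geodesics,
\begin{align} \label{eq:second}
E_{2,Q_0}(\tau,0) = \frac{-2}{\sqrt{D}}\, \Cc_{Q_0}\left(\frac{j'(\tau)}{j(\cdot)-j(\tau)} - E_2^*(\tau)\right).
\end{align}
\end{thm}

The proof has three steps. First, up to a series which converges at $s=0$, the function $E_{2,Q_0}$ is a multiple of the $\tau$-derivative of a weight $0$ series $H_{1+s}$. Secondly, Cauchy's integral formula bounds the gradient of an invariant function in terms of its Laplacian. This forces the Taylor series of $\nabla H_{1+s}$ at a small positive $s$ to converge beyond $s=0$. Thirdly, one contour integral identifies all Fourier coefficients of the value at $s=0$.

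\begin{rmks}
\
\begin{enumerate}[leftmargin=*]
\item Besides basic complex analysis and Stokes' theorem, we use only the textbook facts recalled in Section \ref{sec:pre} and the count of solutions to a quadratic congruence.
\item The series $H_s$ and its differential equation are known. Jorgenson, Kramer, von Pippich \cite{jkvp} continued it by means of its spectral expansion, and the use of an equation linking $s$ to $s+2$ goes back to Kudla, Millson \cite{kumi}. Lemma \ref{lem:grad} replaces the spectral theory. Its proof compares a horocycle below the fundamental domain with the domain itself, an old device which also underlies Hejhal's algorithm \cite{hejhal}. Schwagenscheidt \cite{schw} obtained modular integrals of weight $2$ by differentiating a different weight $0$ object, namely a Borcherds lift.
\item The third step is not new as a method. The sign correction which restores modularity appears in \cite{mono2}, and the contour integral is the one used by Matsusaka in \cite[proof of Theorem 2.11]{matsu26}; compare also \cite[Theorem 3]{dit10}. We include all details, and assume no result of the papers named in these remarks.
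\end{enumerate}
\end{rmks}

Section \ref{sec:eis} contains the first step, and Section \ref{sec:hyp} the other two.

\section{Preliminaries} \label{sec:pre}

We write $\Gamma = \slz$, $\tau = u+iv$, $w = x+iy$, $q = \e^{2\pi i\tau}$, and $\sigma = \Re(s)$. Moreover, $\partial = \frac{\partial}{\partial\tau}$, $\db = \frac{\partial}{\partial\overline{\tau}}$, $\nabla$ is the Euclidean gradient, and $\Lc \coloneqq 4v^2\partial\db$ is the hyperbolic Laplacian. We say that $g$ has weight $2$ if $g(\tau)d\tau$ is $\Gamma$-invariant. If $f$ is smooth and $\Gamma$-invariant, then $\Lc f$ and $v\vt{\nabla f}$ are invariant, and $\partial f$ has weight $2$. Stokes' theorem reads $\oint g\, d\tau = 2i\iint \db g \, du\, dv$.

\subsection{Modular functions and boundary integrals}
Let $j$ be Klein's invariant, and $j' \coloneqq \frac{1}{2\pi i}\frac{dj}{d\tau}$. For $m \geq 0$, let $j_m$ be the polynomial in $j$ with $j_m = q^{-m}+O(q)$, so that $j_0 = 1$. The function
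\begin{align*}
E_2^*(\tau) \coloneqq 1 - 24\sum_{n \geq 1}\frac{nq^n}{1-q^n} - \frac{3}{\pi v}
\end{align*}
has weight $2$, see \cite[Section 2.3]{zagier}.

Let $\Fc \coloneqq \{\tau \in \H \colon \vt{u} \leq \frac12, \vt{\tau} \geq 1\}$, and let $\Fc_Y$ be its part with $v \leq Y$, where $Y > 1$. If $g$ has weight $2$ and is piecewise continuous on $\partial\Fc_Y$, then the integrals over equivalent sides cancel, so
\begin{align} \label{eq:bdry}
\oint_{\partial\Fc_Y} g \, d\tau = -\int_{-1/2}^{1/2} g(u+iY)\, du.
\end{align}
If in addition $g = \sum_{n \geq 0} c_nq^n$ for $v \geq Y$, then $j_mg$ has constant term $c_m$, and thus
\begin{align} \label{eq:coeff}
c_m = -\oint_{\partial\Fc_Y} j_m g \, d\tau.
\end{align}
For example, let $w$ be an interior point of $\Fc$. The only pole of $\frac{j'(\tau)}{j(w)-j(\tau)}$ in $\Fc$ is a simple one at $\tau = w$, with residue $-\frac{1}{2\pi i}$. Hence \eqref{eq:coeff} recovers the expansion of Asai, Kaneko, Ninomiya \cite{akn},
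\begin{align} \label{eq:akn}
\frac{j'(\tau)}{j(w)-j(\tau)} = \sum_{m \geq 0} j_m(w)q^m, \qquad v > \Im(w).
\end{align}
By continuity, it holds for all $w \in \Fc$.

\subsection{Integral binary quadratic forms}
Fix a non-square discriminant $D > 0$. Let $\Qc(D)$ be the set of integral forms $Q = [a,b,c]$ with $b^2-4ac = D$, so that $a \neq 0$ and $Q(\tau,1) = a\tau^2+b\tau+c$. The group $\Gamma$ acts by linear substitutions $Q \mapsto Q\circ\alpha$. We denote the stabilizer of $Q$ by $\Gamma_Q$, equivalence by $\sim$, and the finite set of classes by $\Qc(D)_{\sim}$.

\subsubsection{Geodesics}
Let $w_Q^- < w_Q^+$ be the zeros of $Q(\tau,1)$, let $S_Q \subset \H$ be the semicircle joining them, and let $B_Q$ be the open half disc below $S_Q$. Its center is $-\frac{b}{2a}$ and its radius is $\frac{\sqrt{D}}{2\vt{a}}$. Consequently, a compact subset of $\H$ meets only finitely many of the sets $B_Q \cup S_Q$. A point is \emph{above the net} $\bigcup_{Q \in \Qc(D)} S_Q$ if it lies in the component of the complement which contains the half plane $v > \frac{\sqrt{D}}{2}$.

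\subsubsection{The angle associated to a quadratic form}
The interval $[w_Q^-,w_Q^+]$ is seen from $\tau$ under the angle
\begin{align*}
\theta_Q(\tau) \coloneqq \arg\frac{\tau-w_Q^+}{\tau-w_Q^-} \in (0,\pi).
\end{align*}
This is a harmonic function, and we set
\begin{align*}
\omega_Q(\tau) \coloneqq 2i\,\partial\theta_Q(\tau) = \frac{1}{\tau-w_Q^+}-\frac{1}{\tau-w_Q^-} = \frac{\sgn(a)\sqrt{D}}{Q(\tau,1)}.
\end{align*}
By Thales' theorem, $\cos\theta_Q$ is negative on $B_Q$, zero on $S_Q$, and positive elsewhere. In particular,
\begin{align} \label{eq:cos}
0 \leq 1-\cos\theta_Q \leq \sin^2\theta_Q \qquad \text{outside } B_Q.
\end{align}

\begin{lemma} \label{lem:angle}
Let $Q \in \Qc(D)$ and $\alpha \in \Gamma$.
\begin{enumerate}[label=(\roman*)]
\item We have $\sin\theta_Q = v\vt{\omega_Q} = v\vt{\nabla\theta_Q}$.
\item Pulling back by $\alpha$ takes $\sin\theta_Q$ and $\sgn(\cos\theta_Q)\,\omega_Q\, d\tau$ to the same expressions for $Q\circ\alpha$.
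\item Along $S_Q$, oriented counterclockwise, we have $\omega_Q\, d\tau = \frac{\vt{d\tau}}{v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The number $(\tau-w_Q^+)(\overline{\tau}-w_Q^-)$ has argument $\theta_Q$ and imaginary part $v(w_Q^+-w_Q^-)$. This gives the first equality, and the second holds since $\theta_Q$ is real.

(ii) By (i), we have $\sin\theta_Q = \sqrt{D}\,v/\vt{Q(\tau,1)}$, so $\sin\theta_Q(\alpha\tau) = \sin\theta_{Q\circ\alpha}(\tau)$. Apply $2i\partial$ to this identity, and divide by $\vt{\cos\theta_Q(\alpha\tau)} = \vt{\cos\theta_{Q\circ\alpha}(\tau)}$ where this is non-zero.

(iii) For $\tau = -\frac{b}{2a}+\frac{\sqrt{D}}{2\vt{a}}\e^{i\varphi}$, both sides equal $\frac{d\varphi}{\sin\varphi}$.
\end{proof}

\section{Eisenstein series of weights $0$ and $2$} \label{sec:eis}

From now on we fix $Q_0 \in \Qc(D)$, and all sums over $Q$ run through the class of $Q_0$.

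\begin{defn}
For $\sigma > 1$, $\sigma > 0$, and $\sigma > -2$ respectively, we put
\begin{align*}
H_s \coloneqq \sum_Q \sin^s\theta_Q, \qquad G_s \coloneqq \sum_Q \omega_Q\sin^s\theta_Q, \qquad R_s \coloneqq \sum_Q (1-\cos\theta_Q)\,\omega_Q\sin^s\theta_Q.
\end{align*}
\end{defn}

By Lemma \ref{lem:angle} (i), we have
\begin{align} \label{eq:norm}
G_s(\tau) = D^{\frac{1+s}{2}}E_{2,Q_0}(\tau,s).
\end{align}

\begin{lemma} \label{lem:conv}
The three series converge absolutely and locally uniformly in $(\tau,s)$, and $H_s$, $G_s$ may be differentiated termwise in $u$, $v$ any number of times. The function $H_s$ is $\Gamma$-invariant, and $\vt{H_s}+v\vt{\nabla H_s}$ is bounded on $\H$, locally uniformly in $s$. Moreover, $R_0 = O(v^{-1})$ as $v \to \infty$.
\end{lemma}

\begin{proof}
Let $v \geq v_0 > 0$ and $\sigma > 1$. Since $\vt{\tau+\frac{b}{2a}} \leq \lvert\tau-w_Q^{\pm}\rvert+\frac{\sqrt{D}}{2} \ll \lvert\tau-w_Q^{\pm}\rvert$, we have
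\begin{align*}
\sin\theta_Q \ll \frac{v}{\vt{a}}\vt{\tau+\frac{b}{2a}}^{-2}.
\end{align*}
For given $a$, the congruence $b^2 \equiv D \pmod{4a}$ confines $b$ to $O_{D,\varepsilon}(\vt{a}^{\varepsilon})$ classes modulo $2a$. Comparison with an integral shows that each class contributes $O(\vt{a}^{-\sigma}v^{1-\sigma})$ to $H_\sigma$. So $H_\sigma$ converges and is bounded for $v \geq v_0$. By Lemma \ref{lem:angle} (ii), $H_s$ is invariant, and hence $H_\sigma$ is bounded on $\H$. Also, $H_\sigma$ decreases in $\sigma$.

Since $\lvert\tau-w_Q^{\pm}\rvert \geq v$, the derivatives of order $n \geq 1$ of $\log\omega_Q$ and of $\log\sin\theta_Q$ are $O_n(v^{-n})$, uniformly in $Q$. Together with $\vt{\omega_Q} = v^{-1}\sin\theta_Q$, this gives locally uniform convergence of $H_s$, $G_s$ and of their termwise derivatives, as well as $v\vt{\nabla H_s} \ll \vt{s}H_\sigma$. Finally, by \eqref{eq:cos}, the terms of $R_s$ with $\tau \notin B_Q$ are majorized by those of $v^{-1}H_{\sigma+3}$. The other terms are locally finite in number, and absent if $v > \frac{\sqrt{D}}{2}$.
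\end{proof}

The three series are linked as follows.

\begin{lemma}
If $\sigma > 0$, then
\begin{align}
G_s &= \frac{2i}{1+s}\,\partial H_{1+s} + R_s, \label{eq:split} \\
\Lc H_{1+s} &= s(1+s)H_{1+s} - (1+s)^2H_{3+s}. \label{eq:pde}
\end{align}
\end{lemma}

\begin{proof}
Both identities hold termwise. For the first, note that
\begin{align*}
2i\,\partial\sin^{1+s}\theta_Q = (1+s)\,\omega_Q\cos\theta_Q\sin^s\theta_Q.
\end{align*}
For the second, harmonicity of $\theta_Q$ and Lemma \ref{lem:angle} (i) give $\Lc(\phi(\theta_Q)) = \phi''(\theta_Q)\sin^2\theta_Q$ for smooth $\phi$. We take $\phi = \sin^{1+s}$, for which $\phi'' = s(1+s)\sin^{s-1}-(1+s)^2\sin^{1+s}$.
\end{proof}

\section{Hyperbolic Eisenstein series near $s=0$} \label{sec:hyp}

\subsection{A gradient estimate}
For a smooth $\Gamma$-invariant function $f$, we define
\begin{align*}
\nm{f} \coloneqq \sup_{\tau \in \Fc} \sqrt{v}\vt{\nabla f(\tau)}.
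\end{align*}
This seminorm ignores constants, which is why the pole of $H_{1+s}$ at $s=0$ will not interfere. As $v\vt{\nabla f}$ is invariant and $\Im(\alpha\tau) \leq \max(v,v^{-1})$ for all $\alpha \in \Gamma$, we have
\begin{align} \label{eq:global}
\vt{\nabla f(\tau)} \leq \max\left(1,v^{-1}\right) v^{-\frac12}\nm{f} \qquad \text{for all } \tau \in \H.
\end{align}

\begin{lemma} \label{lem:grad}
There is an absolute constant $C \geq 1$ such that $\nm{f} \leq C\nm{\Lc f}$ for every smooth $\Gamma$-invariant function $f$ with $\nm{f} < \infty$.
\end{lemma}

\begin{proof}
We may assume that $N \coloneqq \nm{\Lc f}$ is finite and, at the cost of doubling $C$, that $f$ is real. All implied constants in this proof are absolute. The function $g \coloneqq 2\partial f$ has weight $2$ and satisfies $\vt{g} = \vt{\nabla f}$ and $\db g = \frac{\Lc f}{2v^2}$. By \eqref{eq:global}, it tends to $0$ uniformly as $v \to \infty$.

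Integrating the bound \eqref{eq:global} for the periodic function $\Lc f$, we find that $\Lc f(\tau) = \Lc f(i)+O(N\sqrt{v})$ for $v \geq \frac12$. Stokes' theorem and \eqref{eq:bdry} with $Y \to \infty$ give $\iint_{\Fc}\Lc f\,\frac{du\,dv}{v^2} = 0$. Since $\iint_{\Fc}\sqrt{v}\,\frac{du\,dv}{v^2}$ is finite, it follows that $\Lc f(i) = O(N)$. Therefore
\begin{align} \label{eq:dbar}
\db g = O\big(Nv^{-\frac32}\big) \qquad \text{for } v \geq \tfrac12.
\end{align}

Now let $\tau \in \Fc$, and put $k(w) \coloneqq \big(\e^{2\pi i(w-\tau)}-1\big)^{-1}$. This function is one-periodic, with residue $\frac{1}{2\pi i}$ at $w=\tau$. We apply Stokes' theorem to $gk\,dw$ on the rectangle $\vt{x-u} \leq \frac12$, $\frac12 \leq y \leq Y$, with a shrinking disc around $\tau$ removed. The vertical sides cancel, and the top side disappears as $Y \to \infty$. This yields Cauchy's integral formula in the form
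\begin{align} \label{eq:cauchy}
g(\tau) = \int_{u-\frac12}^{u+\frac12} (gk)\left(x+\tfrac{i}{2}\right) dx - 2i\int_{\frac12}^{\infty}\int_{u-\frac12}^{u+\frac12} k(w)\,\db g(w)\,dx\,dy.
\end{align}

In the double integral, $k(w)$ is $O(1)$ for $y \geq v+1$, it is $O(\vt{w-\tau}^{-1})$ for $\vt{y-v} \leq 1$, and it is $O(\e^{-2\pi(v-y)})$ for $y \leq v-1$. By \eqref{eq:dbar}, the first range contributes $O(Nv^{-1/2})$. The other two contribute $O(Nv^{-3/2})$, because $\frac{v}{y} \leq 1+2\vt{v-y}$.

In the single integral, we have $\vt{g} \leq 2\sqrt{2}\nm{f}$ by \eqref{eq:global}, and $\vt{k} \leq (\e^{\pi(2v-1)}-1)^{-1}$. Hence \eqref{eq:cauchy} gives
\begin{align*}
\sqrt{v}\vt{g(\tau)} \leq \frac{2\sqrt{2v}}{\e^{\pi(2v-1)}-1}\nm{f} + O(N).
\end{align*}
The fraction decreases for $v \geq \frac{\sqrt{3}}{2}$, and equals $0.29\ldots$ at $v = \frac{\sqrt{3}}{2}$. Taking the supremum over $\Fc$, we obtain $\nm{f} \leq \frac12\nm{f}+O(N)$. As $\nm{f}$ is finite, the lemma follows.
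\end{proof}

\subsection{Analytic continuation}
We apply the estimate to the Taylor coefficients of $H_{1+s}$.

\begin{lemma} \label{lem:cont}
The functions $\nabla H_{1+s}(\tau)$ and $G_s(\tau)$ continue analytically to the disc $\vt{s} < \frac{1}{56C}$, and the continuations are continuous in $(\tau,s)$. Moreover, $G_0 = O(v^{-1/2})$ as $v \to \infty$.
\end{lemma}

\begin{proof}
Let $\delta \coloneqq \frac{1}{8C}$. For $\vt{s-\delta} < \delta$, we expand
\begin{align*}
H_{1+s} = \sum_{n \geq 0} h_n\,(s-\delta)^n, \qquad (1+s)^2H_{3+s} = \sum_{n \geq 0} p_n\,(s-\delta)^n.
\end{align*}
Write $h_n$ and $p_n$ as Cauchy integrals over the circles $\vt{s-\delta} = \frac{\delta}{2}$ and $\vt{s-\delta} = 1$ respectively. Then Lemma \ref{lem:conv} shows that they are smooth invariant functions of $\tau$, that $\nm{h_n} < \infty$, and that $\nm{p_n} \leq A$ for some $A$ independent of $n$. With $h_{-1} = h_{-2} = 0$, equation \eqref{eq:pde} becomes
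\begin{align*}
\Lc h_n = \delta(1+\delta)h_n + (1+2\delta)h_{n-1} + h_{n-2} - p_n.
\end{align*}
Since $C\delta(1+\delta) \leq \frac12$ and $1+2\delta \leq 2$, Lemma \ref{lem:grad} yields
\begin{align*}
\nm{h_n} \leq 2C\left(2\nm{h_{n-1}}+\nm{h_{n-2}}+A\right),
\end{align*}
and so $\nm{h_n} \leq A(7C)^{n+1}$ by induction.

By \eqref{eq:global}, the series $\sum_n \nabla h_n(\tau)(s-\delta)^n$ therefore converges locally uniformly for $\tau \in \H$ and $\vt{s-\delta} < \frac{1}{7C}$. This disc contains $\vt{s} < \frac{1}{56C}$, and at $s=0$ the sum is $O(v^{-1/2})$ for $v \geq 1$. The assertions on $G_s$ now follow from \eqref{eq:split} and Lemma \ref{lem:conv}.
\end{proof}

\subsection{Evaluation at $s=0$}
We first isolate the non-holomorphic part of $G_0$.

\begin{lemma} \label{lem:hol}
There is a holomorphic function $F = \sum_{m \geq 0} c_mq^m$ on $\H$ such that $G_0 = F - c_0E_2^*$.
\end{lemma}

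\begin{proof}
Let $s \searrow 0$. Using $\db\theta_Q = \frac{i}{2}\overline{\omega_Q}$, we have, locally uniformly in $\tau$,
\begin{align*}
\db G_s = \frac{is}{2v^2}\sum_Q \cos\theta_Q\sin^{1+s}\theta_Q = \frac{is}{2v^2}H_{1+s}(\tau)+O(s) = \frac{is}{2v^2}H_{1+s}(i)+O(s).
\end{align*}
The second equality comes from \eqref{eq:cos}. The third holds because $\nabla H_{1+s}$ stays locally bounded by Lemma \ref{lem:cont}.

Put $\kappa_s \coloneqq \frac{\pi}{3}sH_{1+s}(i)$. Since $\db E_2^* = \frac{3i}{2\pi v^2}$, Stokes' theorem shows that
\begin{align*}
\oint \left(G_s-\kappa_sE_2^*\right)d\tau \to 0, \qquad \oint E_2^*\,d\tau \neq 0
\end{align*}
around every rectangle in $\H$. As $G_s \to G_0$ locally uniformly, $\kappa_s$ has a limit $\kappa$, and $F \coloneqq G_0-\kappa E_2^*$ is holomorphic by Morera's theorem. The translation $\tau \mapsto \tau+1$ permutes the functions $\theta_Q$, so $G_s$ and $F$ are one-periodic. Finally, $F \to -\kappa$ as $v \to \infty$ by Lemma \ref{lem:cont}. Hence $F$ has an expansion of the stated form, with $c_0 = -\kappa$.
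\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The continuation is provided by \eqref{eq:norm} and Lemma \ref{lem:cont}. By Lemma \ref{lem:hol}, formula \eqref{eq:first} follows once we show that $c_m = -2\Cc_{Q_0}(j_m)$ for all $m \geq 0$.

Let $\mathbf{1}_Q$ be the indicator function of $B_Q$. For $s > 0$ and away from the net, the function
\begin{align*}
G_s - 2\sum_Q \mathbf{1}_Q\,\omega_Q\sin^s\theta_Q = \sum_Q \sgn(\cos\theta_Q)\,\omega_Q\sin^s\theta_Q
\end{align*}
has weight $2$ by Lemma \ref{lem:angle} (ii). The sum on the left is locally finite. Letting $s \searrow 0$ and adding $c_0E_2^*$, we see that $F-2\sum_Q\mathbf{1}_Q\,\omega_Q$ has weight $2$ away from the net.

Choose $Y > \max\big(1,\frac{\sqrt{D}}{2}\big)$. The geodesics $S_Q$ have irrational endpoints, so none of them contains a side of $\Fc$, and the net meets $\partial\Fc_Y$ in finitely many points. Thus \eqref{eq:coeff} applies to the preceding function. Since $j_mF$ is holomorphic, it gives
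\begin{align*}
c_m = 2\sum_Q\int_{\partial\Fc_Y\cap B_Q} j_m\,\omega_Q\,d\tau = -2\sum_Q\int_{S_Q\cap\Fc} j_m(\tau)\frac{\vt{d\tau}}{v}.
\end{align*}
In the last step we used Cauchy's theorem on $\Fc\cap B_Q$ and Lemma \ref{lem:angle} (iii). Now write $Q = Q_0\circ\alpha$ with $\alpha \in \Gamma_{Q_0}\backslash\Gamma$. Then $\alpha$ maps $S_Q\cap\Fc$ onto $S_{Q_0}\cap\alpha\Fc$, and as $-1 \in \Gamma_{Q_0}$, these arcs cover $\Gamma_{Q_0}\backslash S_{Q_0}$ exactly once, up to endpoints. Hence $c_m = -2\Cc_{Q_0}(j_m)$, which proves \eqref{eq:first}.

It remains to prove \eqref{eq:second}. The net is $\Gamma$-invariant, so $j(\tau) \neq j(w)$ whenever $w \in S_{Q_0}$ and $\tau$ is off the net. Therefore
\begin{align*}
\tau \mapsto \Cc_{Q_0}\left(\frac{j'(\tau)}{j(\cdot)-j(\tau)}\right)
\end{align*}
is holomorphic above the net. Integrating \eqref{eq:akn} over the arcs $S_Q\cap\Fc$ shows that this function equals $\sum_{m \geq 0}\Cc_{Q_0}(j_m)q^m$ for $v > Y$. By the identity theorem, the two agree everywhere above the net, and so \eqref{eq:second} follows from \eqref{eq:first}.
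\end{proof}

\end{document}
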